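\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\define}[1]{\textbf{#1}}

\title{\Large Computing the first $k$ systoles of a combinatorial surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a weighted graph of complexity $n$ cellularly embedded on an orientable surface of genus $g$ with $b$ boundary components. For every $k$, we compute the $k$ shortest non-contractible closed walks of $G$ in distinct free homotopy classes in $\Ot(k^6(g+b)n)$ expected time. We also give deterministic algorithms running in $\Ot(k^3n^2)$ time, and in $O(n\log n)$ time for fixed $k$, $g$ and $b$. Apart from the torus, only the cases $k\le 3$ had been treated, with cubic time for $k=3$. Even for $k=1$, the dependence on the genus drops from quadratic to linear, up to logarithmic factors.

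The algorithms rest on bounds for the number of short based loops that do not depend on the surface, and on a multiple-source shortest path algorithm for homotopy classes. We also show that any two of the first $k$ systoles need only cross $O(k)$ times.
\end{abstract}

\section{Introduction}

The systole of a weighted graph on a surface is a shortest non-contractible closed walk. Thomassen~\cite{Tho} showed how to find it in polynomial time. On a closed surface of genus $g$, the best bounds we know for a graph of complexity $n$ are $O(n^2\log n)$~\cite{EH}, $O(g^2n\log n)$ with high probability~\cite{CCE}, and $2^{O(g)}n\log\log n$~\cite{Fox}. Now give every non-trivial free homotopy class the length of its shortest closed walk, and sort these lengths with multiplicity. The resulting sequence $L_1\le L_2\le\cdots$ is the \define{length spectrum}. The \define{first $k$ systoles} are closed walks $\ell_1,\dots,\ell_k$ in distinct non-trivial classes with $|\ell_j|=L_j$.

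The length of one given class can be computed in polynomial time~\cite{CE,DFL}. On the torus, so can the first $k$ terms of the spectrum~\cite{DELY}. For a general surface with $b$ boundary components, Ebbens and Lazarus~\cite{EL} compute the second systole in $O(n^2\log n)$ or $O((b^2+g^3)n\log n)$ time, and the third in $O(n^3)$ time. They leave larger $k$ open, and note that a direct extension of their method would not be fixed parameter tractable. We show that the problem is polynomial in $k$ and $n$ jointly, and nearly linear in both $n$ and $g+b$. The notation $\Ot$ hides factors polynomial in $\log(kn)$.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted graph of complexity $n$ cellularly embedded on an orientable surface of genus $g$ with $b$ boundary components. For every $k$, a Las Vegas algorithm computes the first $k$ systoles of $G$ in $\Ot(k^6(g+b)n)$ expected time. A deterministic variant takes $\Ot(k^6(g+b)^2n)$ time.
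\end{theorem}

\begin{theorem}\label{thm:det}
In the same setting, the first $k$ systoles can be computed deterministically in $\Ot(k^3n^2)$ time. If $k$, $g$ and $b$ are fixed, they can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

To our knowledge, Theorem~\ref{thm:main} is new even for $k=1$. For $k\le2$ it improves the dependence on the topology, at the price of more logarithmic factors. Section~\ref{sec:discussion} discusses how far these bounds may be from optimal.

Ebbens and Lazarus classify the ways in which the first three systoles can cross, and ask for crossing bounds in general. We replace the classification by counting. The next theorem combines Lemmas~\ref{lem:crossings} and~\ref{lem:loops}. All its constants are absolute.

\begin{theorem}\label{thm:config}
The following hold for every $k$.
\begin{enumerate}
\item Any two of the first $k$ systoles have geometric intersection number at most $90k$, and each has self-intersection number at most $46k$.
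\item The loops of length at most $L_k$ that are based at a given vertex and lie in a given free homotopy class form $O(k)$ based homotopy classes.
\item If the basepoint may slide along a given shortest path, they form $O(k^2)$ classes.
\end{enumerate}
\end{theorem}

Our main algorithmic tool is Theorem~\ref{thm:mssp}. It finds all the endpoints, in the universal cover, of the $K$ shortest homotopy classes of walks from each vertex of a face to each vertex of $G$. Its cost for $O(g+b)$ faces together obeys the same bound as its cost for one face. We open $O(g+b)$ shortest paths into faces in random order, and this saves a factor of about $g+b$.

Several ideas are borrowed. Cutting along shortest paths and working in a finite part of the universal cover are standard for the first systole~\cite{Kut,CCE}. The recursion in Theorem~\ref{thm:mssp}, including its orientation test, is modeled on the planar algorithm of Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen~\cite{DKPW}. The analysis uses the sampling technique of Clarkson and Shor~\cite{CS} and backwards analysis~\cite{Sei}.

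\paragraph*{Organization of paper.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:mssp} proves Theorem~\ref{thm:mssp}. Section~\ref{sec:counting} contains three counting lemmas, from which Section~\ref{sec:config} derives Theorem~\ref{thm:config}. Theorems~\ref{thm:main} and~\ref{thm:det} are proved in Section~\ref{sec:algo}. Open questions are collected in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Surfaces and classes.}
As in~\cite{EL}, the input is a connected graph $G$ with positive edge weights, a rotation system, and a set of $b$ perforated faces. The complexity $n$ counts vertices and edges. Weights are added and compared in constant time. We obtain the surface $S$ by removing one point from each perforated face, and we put $h=g+b=O(n)$. The sphere and the disk have no systole and are excluded. Thus the universal cover $\tilde S$ is a plane, on which $\pi=\pi_1(S)$ acts. We write $\tilde G$ for the preimage of $G$, and $d$ for distances.

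A \define{class} is a free homotopy class of non-contractible closed curves, taken up to orientation. Equivalently, it is a non-trivial conjugacy class of $\pi$ up to inversion. Throughout, $s=L_1$ and $L=L_k$. Fewer than $k$ classes have length less than $L$. The positive powers of $\ell_1$ lie in distinct classes, so $L\le ks$.

By splitting vertices with edges of weight zero, we assume that $G$ has bounded degree. We still have $s>0$, so balls in $\tilde G$ are finite.

\paragraph{Least walks.}
Order the walks of $G$ by length, then by number of edges, then lexicographically, reading the half-edges from last to first. This order $\prec$ is preserved by adding a common prefix or suffix. Walks in a cover are compared through their projections. For vertices $x,y$ of $\tilde G$, let $\sigma(x,y)$ be the least walk from $x$ to $y$. It is a simple shortest path, and its subwalks are least. Exchanging suffixes shows that
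\begin{equation}\label{eq:V}
\sigma(x,y)\prec\sigma(x,y')\ \Longrightarrow\ \sigma(z,y)\prec\sigma(z,y')\quad\text{for every vertex $z$ of }\sigma(x,y).
\end{equation}

\paragraph{Shortest paths and their lifts.}
A shortest path of $G$ is always simple, and may be a single vertex. Its lifts to any cover are pairwise disjoint.

\begin{lemma}\label{lem:lifts}
In any cover of $S$, a walk of length at most $ks$ meets at most $2k+1$ lifts of a given shortest path $P$.
\end{lemma}
\begin{proof}
Let $\omega$ be a walk between distinct lifts of $P$. Closing its projection along $P$ gives a non-contractible walk of length at most $2|\omega|$. Hence $|\omega|\ge s/2$.
\end{proof}

Taking single vertices for $P$, we see that a simple path of length at most $L$ in $\tilde G$ has $O(kn)$ edges.

Let $T$ be a shortest path tree of $G$. If we ignore the perforations, a tree-cotree decomposition~\cite{Epp} with tree $T$ has $2g$ leftover edges. Let $T_0$ be the subtree spanned by the root, the endpoints of these edges, and one vertex of each perforated face. Cutting $S$ along $T_0$, the leftover edges, and an arc from $T_0$ to each perforation leaves an open disk. So every non-contractible closed walk meets $T_0$. We partition the vertices of $T_0$ into a set $\cP$ of at most $4h$ descending paths of $T$. These are disjoint shortest paths, found in $O(n\log n)$ time.

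\paragraph{Slitting along a path.}
To \define{slit} a graph along a simple path $P$, duplicate the edges and inner vertices of $P$ so that the two copies bound a new, unperforated face $f_P$. If $P$ is a single vertex, add a loop of weight zero bounding $f_P$. Collapsing $f_P$ back onto $P$ preserves the lengths and homotopy classes of walks.

\paragraph{Algorithmic tools.}
We use two known results.
\begin{enumerate}
\item[(A)] Let $X$ be a plane graph of complexity $m$, and let $P$ be a shortest path of $X$. After $O(m\log m)$ preprocessing, the distance from any vertex of $P$ to any vertex of $X$ can be found in $O(\log m)$ time, and a shortest path in $O(\log m)$ time per edge. This is planar multiple-source shortest paths~\cite{Kle,DKPW} applied to $f_P$, since a shortest path starting on $P$ need not return to $P$ after leaving it.
\item[(B)] After $O(n)$ preprocessing, a canonical word for the class of a closed walk can be computed in time linear in its number of edges~\cite{LR,EW}. For the torus one uses homology. If $b>0$, one first glues a one-holed torus into each perforated face, which keeps distinct classes distinct.
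\end{enumerate}
We also need to handle long walks implicitly. The following lemma combines standard techniques and is proved in the appendix.

\begin{lemma}\label{lem:records}
Let $m=(kn)^{O(1)}$. After $\Ot(hn)$ preprocessing, or $\Ot(n)$ if $b>0$, walks with at most $m$ edges can be stored so that each of the following takes $\Ot(1)$ deterministic time:
\begin{itemize}
\item creating a one-edge walk, a concatenation or a reversal;
\item comparing two walks for $\prec$, finding their longest common suffix, or reading an edge;
\item comparing the homotopy classes of two walks in a fixed total order.
\end{itemize}
Moreover, every finite subset of $\pi$ is mapped injectively by some homomorphism to a free group.
\end{lemma}

We name a vertex of $\tilde G$ by a walk that reaches it from a base vertex. We can then keep vertices in dictionaries, list their neighbors in cyclic order, and translate them by elements of $\pi$, each in $\Ot(1)$ time. All walks stored below have $(kn)^{O(1)}$ edges.

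\section{Shortest homotopy classes of walks}\label{sec:mssp}

Fix a positive integer $K=(kn)^{O(1)}$, and assume that the preprocessing of Lemma~\ref{lem:records} has been done. For a vertex $x$ of $\tilde G$ and a vertex $u$ of $G$, let $Z_x(u)$ consist of the $K$ lifts $y$ of $u$ for which $\sigma(x,y)$ is least. Put $Z_x=\bigcup_uZ_x(u)$.

\subsection{One source.}

\begin{lemma}\label{lem:dijkstra}
If $y\in Z_x$, then every vertex of $\sigma(x,y)$ is in $Z_x$. The set $Z_x$ and these walks can be computed in $\Ot(Kn)$ time.
\end{lemma}
\begin{proof}
Suppose a vertex $z$ of $\sigma(x,y)$ is not in $Z_x$. Then $K$ translates of $z$ are reached by walks smaller than $\sigma(x,z)$. Appending translates of $\sigma(z,y)$ reaches $K$ translates of $y$ by walks smaller than $\sigma(x,y)$. So $y\notin Z_x$.

Run Dijkstra's algorithm from $x$ with the order $\prec$, discarding a lift of $u$ whenever $K$ lifts of $u$ are already settled. By the first assertion and induction along $\prec$, it settles exactly the vertices of $Z_x$, each with its least walk. It performs $O(Kn)$ heap operations.
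\end{proof}

\subsection{All the sources on a face.}

Let $F$ be a set of unperforated faces, each bounded by a simple cycle. For $f\in F$, fix a lift $\tilde f$, and let $H_f$ be the union of the sets $Z_x$ over the vertices $x$ of $\tilde f$.

\begin{theorem}\label{thm:mssp}
We have $\sum_{f\in F}|H_f|=O(K(h+|F|)n)$. A deterministic algorithm, given $G$ and $f$, computes $H_f$ in time $t_f$, where $\sum_{f\in F}t_f=\Ot(K^3(h+|F|)n)$.
\end{theorem}

Let $x_1,\dots,x_t$ be the vertices of $\tilde f$ in order. Write $Z_i$ for $Z_{x_i}$ and $\sigma_i(y)$ for $\sigma(x_i,y)$. Join a center point of $\tilde f$ to each $x_i$ by an auxiliary arc, \define{spoke} $i$. Mark a point of $\tilde f$ between spokes $t$ and $1$, and let $q_f$ be its projection.

For $i<j$, the walks $\sigma_i(y)$ and $\sigma_j(y)$ are disjoint until they first meet, and coincide afterwards. Their initial parts and spokes $i,j$ therefore form a Jordan curve $C_{ij}(y)$. Let $\Delta_{ij}(y)$ be the open side of this curve that contains the sector of $\tilde f$ from spoke $i$ to spoke $j$. The marked point of $\tilde f$ is on the other side. A vertex $u$ of $G$ is \define{stable} on $[i,j]$ if
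\begin{enumerate}
\item[(S1)] $Z_i(u)=Z_j(u)$;
\item[(S2)] for every $y\in Z_i(u)$, the region $\Delta_{ij}(y)$ is bounded and contains no lift of $q_f$;
\item[(S3)] for every $y\in Z_i(u)$, the closure of $\Delta_{ij}(y)$ does not contain $y$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
If $u$ is stable on $[i,j]$ and $i\le l\le j$, then $Z_l(u)=Z_i(u)$. Moreover, for $y\in Z_i(u)$, the walks $\sigma_l(y)$ and $\sigma_i(y)$ are non-empty and have the same last edge.
\end{lemma}
\begin{proof}
Let $y\in Z_i(u)$, and let $y'=\gamma y$ be a lift of $u$ outside $Z_i(u)$. Consider the set $W$ of vertices $z$ with $\sigma(z,y')\prec\sigma(z,y)$. By~\eqref{eq:V}, it induces a connected subgraph. By (S1) and~\eqref{eq:V}, it avoids $C_{ij}(y)$.

The set $W$ is infinite. Indeed, $d(\gamma^ay,y)$ tends to infinity with $a$. So for infinitely many $a$ we have
\[d(\gamma^ay,y')=d(\gamma^{a-1}y,y)<d(\gamma^ay,y).\]
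By (S2), $W$ thus avoids the closure of $\Delta_{ij}(y)$, which contains $x_l$. Hence $\sigma_l(y)\prec\sigma_l(y')$ for all such $y,y'$, and $Z_l(u)=Z_i(u)$.

By (S3), $\sigma_l(y)$ meets $C_{ij}(y)$ at a vertex other than $y$. From that vertex on, it coincides with $\sigma_i(y)$ or $\sigma_j(y)$, and these two walks share their last edge.
\end{proof}

\begin{lemma}\label{lem:unstable}
Fix a vertex $u$ of $G$ and, for each $f\in F$, a non-empty set $J_f$ of spokes.
\begin{enumerate}
\item The sets $H_f$ contain $O(K(h+|F|))$ lifts of $u$ in total.
\item There are $O(K^2(h+|F|))$ triples $(f,i,j)$ such that $i<j$ are consecutive in $J_f$ and $u$ is not stable on $[i,j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\pi$ is residually finite~\cite{Hem}. So there is a regular cover $\hat S$ of $S$, of finite degree $D$, into which each $H_f$ projects injectively. Select each lift of $u$ in $\hat S$ independently with probability $p=1/(2K)$. Let $R$ be the preimage of the selected set in $\tilde G$. If $R\neq\emptyset$, let $r(x)$ be the vertex $y\in R$ with least $\sigma(x,y)$. By~\eqref{eq:V}, the walks $\sigma(x,r(x))$ form a spanning forest with one tree for each vertex of $R$. It projects to a forest in $\hat S$ with at most $D$ trees.

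The spokes of $J_f$ divide $\tilde f$ into \define{corners}. The corner between consecutive spokes $i<j$ is \define{good} if $r(x_i)=r(x_j)=y$ and $\Delta_{ij}(y)$ is bounded and contains no lift of $q_f$. All other corners are \define{bad}, including the one with the marked point. The same definitions apply to the other lifts of $f$. If $R=\emptyset$, no corner counts as bad.

\begin{claim}\label{clm:corners}
The expected total number of bad corners in the faces $\tilde f$, $f\in F$, is at most $4(h+|F|)$.
\end{claim}
Remove from $\hat S$ all lifts of the points $q_f$. The resulting surface has Euler characteristic $\chi=D(2-2g-b-|F|)$. Draw the spokes of $J_f$ in every lift of every $f\in F$, and contract each tree that they touch. This gives an embedded bipartite graph with $V\le D(|F|+1)$ vertices and no isolated vertex. By Euler's formula, its faces $\phi$ satisfy
\[\sum_\phi\bigl(\deg\phi-2\chi(\phi)\bigr)=2V-2\chi\le4D(h+|F|).\]
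A face $\phi$ contains $\deg\phi/2$ of our corners. If $\phi$ is a disk of degree two, its term is zero. It then lifts to a disk bounded by two spokes and one tree, so its corner is good. Any other face has $\chi(\phi)\le0$, or is a disk of degree at least four, so its term is at least $\deg\phi/2$. Hence $\hat S$ contains at most $4D(h+|F|)$ bad corners. By symmetry, the $D$ lifts of a face have the same expected number of bad corners. This proves the claim.

For the first assertion, apply the claim with all the spokes. The number of distinct vertices $r(x_i)$ for $\tilde f$ is at most its number of bad corners. A lift of $u$ in $H_f$ is one of these vertices with probability at least $p(1-p)^{K-1}\ge p/2$. The assertion follows.

For the second, suppose that (S1) fails on $[i,j]$. Choose $y\in Z_i(u)\setminus Z_j(u)$ and $y'\in Z_j(u)\setminus Z_i(u)$. The corner is bad whenever $R\cap(Z_i(u)\cup Z_j(u))=\{y,y'\}$. If (S1) holds but (S2) fails for $y$, the corner is bad whenever $R\cap Z_i(u)=\{y\}$. Either event has probability at least $p^2(1-p)^{2K}\ge p^2/4$. By the claim, $O(K^2(h+|F|))$ triples fail in these ways.

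Finally, fix $f$ and a lift $y\in H_f$ of $u$. The walks $\sigma_i(y)$, $i\in J_f$, form a tree. With the spokes, this tree forms a plane graph that has one face for each corner. The closure of $\Delta_{ij}(y)$ is the closure of the face at that corner. Since $y$ has bounded degree, it violates (S3) for $O(1)$ corners. The first assertion now bounds the failures of (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mssp}]
The size bound is the first part of Lemma~\ref{lem:unstable}, summed over $u$. The algorithm is recursive. A call receives an interval $[i,j]$ and a set $U$ of vertices of $G$, with the guarantee that every $u\notin U$ satisfies the conclusion of Lemma~\ref{lem:stable} on $[i,j]$. Initially the interval is $[1,t]$ and $U$ contains all vertices.

Call the vertices of $Z_i(u)$, $u\notin U$, \define{frozen}. A frozen vertex $y$ has a parent, its predecessor on $\sigma_l(y)$, which does not depend on $l\in[i,j]$. Its \define{anchor} is its nearest ancestor that is not frozen. By Lemma~\ref{lem:dijkstra}, the anchor lies over $U$. For each edge from a frozen vertex $y$ to a vertex $z$ over $U$, the call also receives a \define{shortcut}: the walk from the anchor of $y$ down to $y$, followed by this edge. There are $O(K|U|)$ shortcuts.

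Let $l\in[i,j]$, $u\in U$ and $y\in Z_l(u)$. The source $x_l$ lies over $U$, because $\sigma_l(x_l)$ is empty. The walk $\sigma_l(y)$ stays in $Z_l$, so it is a concatenation of shortcuts and of edges between vertices over $U$. Running the search of Lemma~\ref{lem:dijkstra} on these edges and shortcuts therefore finds the sets $Z_l(u)$, $u\in U$, and their walks in $\Ot(K|U|)$ time. The call does this for $l=i$ and $l=j$, and reports the vertices found. If $j>i+1$, it computes the set $U'$ of vertices of $U$ that are not stable on $[i,j]$. It then recurses with $U'$ on the two halves of $[i,j]$, which share their middle index. By Lemma~\ref{lem:stable}, the guarantee is maintained and all of $H_f$ is reported.

Stability takes $\Ot(K)$ time to test. Condition (S1) is a comparison of sets. Condition (S2) holds for $y$ exactly when $C_{ij}(y)$ projects to a contractible curve of $S\setminus\{q_f\}$. Equivalently, the projections of $\sigma_i(y)$ and of $(x_i,x_{i+1},\dots,x_j)\cdot\sigma_j(y)$ are homotopic once $f$ is perforated. We test this with a second instance of Lemma~\ref{lem:records}, set up in $\Ot(n)$ time. Condition (S3) says that $\sigma_i(y)$ and $\sigma_j(y)$ have a non-empty common suffix that leaves $C_{ij}(y)$ on the side opposite to $\Delta_{ij}(y)$. This is read from the cyclic order at the vertex where the two walks meet.

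One traversal of the search tree of $x_i$ gives the anchor of each newly frozen vertex, and the walk from that anchor. The new shortcuts are obtained by prefixing these walks to edges and old shortcuts, and dropping those that do not end over $U'$. Thus the whole call takes $\Ot(K|U|)$ time.

The initial calls cost $\Ot(Kn|F|)$ in total. At each of the $O(\log n)$ depths, the intervals for one face have disjoint interiors. By Lemma~\ref{lem:unstable}, the sizes $|U'|$ at that depth sum to $O(K^2(h+|F|)n)$ over all faces. The time bound follows.
\end{proof}

\section{Differences, paths and close pairs}\label{sec:counting}

The aim of this section is to show that many short paths force many short classes. We begin with free groups.

\begin{lemma}\label{lem:free}
Let $A$ be a finite subset of a free group. Up to inversion, the elements $vw^{-1}$ with $v,w\in A$ lie in at least $(|A|-1)/10$ non-trivial conjugacy classes.
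\end{lemma}
\begin{proof}
Apply the injective endomorphism that squares each generator. It cannot increase the number of classes, and it makes all lengths even. By induction it suffices to show that, if $|A|\ge2$, deleting at most ten elements makes some non-trivial class disappear.

Multiplying $A$ on both sides by fixed elements changes no class and keeps all lengths of the same parity. Do so to minimize the largest length $R\ge1$ of a reduced word in $A$. Call the words of length $R$ \emph{long}. The others have length at most $R-2$. The long words do not all start with the same letter, since cancelling it would decrease $R$. Likewise, they do not all end with the same letter.

Call two long words \emph{opposite} if their first letters differ and their last letters differ. Such a pair exists. Indeed, take two long words with different first letters. If they end with the same letter, a long word with another last letter is opposite to one of them. The cyclic reduction of $vw^{-1}$ has length $2R$ exactly when $v$ and $w$ are opposite.

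Let $\mu$ be the lexicographically largest cyclic shift of a word $vw^{-1}$, over all ordered opposite pairs. Suppose that $vw^{-1}$ is conjugate to $\mu$. Then $v,w$ are opposite and $\mu$ is a shift of $vw^{-1}$. If the shift starts inside $v$, then $w^{-1}$ is the largest inverse of a word opposite to $v$. Otherwise, $v$ is the largest word opposite to $w$.

For any total order on the long words, at most five of them occur as the largest word opposite to some long word $v$. To see this, let $w_0$ be the largest long word. It is the answer unless $v$ shares its first or last letter. Suppose $v$ shares its first letter, and let $w_1$ be the largest long word with a different first letter. Either $w_1$ is the answer, or $v$ shares its last letter with $w_1$. In the latter case both end letters of $v$ are determined, and so is the answer. This gives two possible answers, and the symmetric case gives two more.

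Applying this to our two orders gives ten words that meet every pair $\{v,w\}$ with $vw^{-1}$ conjugate to $\mu^{\pm1}$. Delete them.
\end{proof}

In the next two lemmas, and in Section~\ref{sec:config}, we view graphs as metric spaces, so paths may end inside edges.

\begin{lemma}\label{lem:paths}
Between any two points of $G$ there are at most $10k$ pairwise non-homotopic paths of length less than $L/2$.
\end{lemma}
\begin{proof}
Let $\omega_1,\dots,\omega_r$ be such paths. The loops $\omega_i\omega_j^{-1}$ are shorter than $L$, so they lie in at most $k-1$ classes or are contractible. By Lemma~\ref{lem:records}, some homomorphism to a free group is injective on the elements $[\omega_i\omega_1^{-1}]$. Lemma~\ref{lem:free} then gives $(r-1)/10\le k-1$.
\end{proof}

The last lemma is a routine use of the Clarkson--Shor technique~\cite{CS}.

\begin{lemma}\label{lem:close}
Consider $r$ distinct vertices, called sites, in a weighted planar graph. Suppose that every point is at distance less than $\rho$ from at most $D$ sites, where $D\ge2$. Then at most $9Dr$ pairs of sites are at distance less than $2\rho$.
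\end{lemma}
\begin{proof}
For each such pair, fix a shortest path and its midpoint. Select each site independently with probability $1/D$. A pair \emph{survives} if its two sites are the only selected ones at distance less than $\rho$ from its midpoint. This has probability at least $1/(eD^2)$.

Suppose that the paths of two surviving pairs with four distinct ends share a point $z$. Let $x$ and $x'$ be the ends of the respective halves containing $z$, say with $d(x,z)\le d(x',z)$. Then $x$ is at distance less than $\rho$ from the midpoint of the second path, a contradiction. So independent surviving pairs are drawn disjointly. By the Hanani--Tutte theorem~\cite{Tut}, the surviving pairs form a planar graph. Their expected number is thus at most $3r/D$, and there are at most $3eDr$ pairs in all.
\end{proof}

\section{Configurations of the first $k$ systoles}\label{sec:config}

We first bound the crossings. This bound is not needed for the algorithms.

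\begin{lemma}\label{lem:crossings}
Two non-contractible closed walks $\alpha,\beta$ of length at most $L$ have geometric intersection number at most $90k$. Each has self-intersection number at most $46k$.
\end{lemma}
\begin{proof}
Give $S$ a complete hyperbolic or flat metric in which every class contains a closed geodesic. Consider the bi-infinite lifts of $\alpha$ and $\beta$, indexed by the cosets of $\langle\alpha\rangle$ and $\langle\beta\rangle$. Call a lift of $\alpha$ and a lift of $\beta$ \emph{linked} if the corresponding geodesic lines cross transversely. After a small perturbation, the two closed geodesics have one crossing for each $\pi$-orbit of linked pairs.

Mark three equally spaced points on each of $\alpha$ and $\beta$. Linked lifts must meet in $\tilde G$. Following them from a common point to their nearest marks gives a path of length at most $L/3$ from a mark of $\alpha$ to a mark of $\beta$. The two marks and the homotopy class of this path determine the orbit of the pair. By Lemma~\ref{lem:paths}, there are at most $9\cdot10k$ orbits.

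Now let $\alpha=\beta$ be the $m$-th power of a primitive class. Its perturbed geodesic has one self-crossing for each unordered orbit, hence at most $45k$, and $m-1$ further ones. In the annular cover of the primitive class, $\alpha$ winds $m$ times, so it decomposes into simple cycles of which at least $m$ are non-contractible. Thus $ms\le L$ and $m\le k$.
\end{proof}

Let $P$ be a shortest path of $G$ with a fixed lift $\tilde P$. An element $\gamma\in\pi$ is \define{short at $P$} if $d(x,\gamma x)\le L$ for some vertex $x$ of $\tilde P$. The inequality is not strict, which will let us handle ties in the spectrum.

\begin{lemma}\label{lem:loops}
A conjugacy class of $\pi$ contains $O(k^2)$ elements that are short at $P$. It contains $O(k)$ such elements if $P$ is a single vertex.
\end{lemma}
\begin{proof}
We may assume that $\pi$ is not abelian and that the conjugacy class is that of $\gamma\ne1$. Then the centralizer of $\gamma$ is infinite cyclic, and the quotient of $\tilde S$ by it is an open annulus $A$. Also, two non-commuting elements of $\pi$ generate a free group of rank two.

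Suppose that $r\ge3$ distinct conjugates $\delta_j^{-1}\gamma\delta_j$ are short at $P$. The paths $\delta_j\tilde P$ project to distinct lifts $P_j$ of $P$ in $A$, and $\gamma$ moves a vertex of $\delta_j\tilde P$ by at most $L$. So $A$ contains a non-contractible closed walk $c_j$ of length at most $L$, based at a vertex $x_j$ of $P_j$. Each $c_j$ separates the two ends of $A$. Say that two of these walks \define{enclose} a point if it lies in neither unbounded component of the complement of their union. Put $\rho=L/2-s/12$, and call two basepoints \define{close} if their distance in $A$ is less than $2\rho$.

\begin{claim}\label{clm:enclose}
Any two of the walks enclose at most $6(2k+1)$ basepoints.
\end{claim}
Let $v$ be the first vertex of $P$. The fundamental loops of a shortest path tree rooted at $v$ generate $\pi$, so two of them, $\alpha$ and $\beta$, do not commute. Their lifts are the edges of a $4$-regular graph on the lifts of $v$ in $A$. Since $\alpha,\beta$ generate a free group, the fundamental group of each component embeds in $\pi_1(A)\cong\Z$. So each component has at most one cycle.

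Let $V$ be the finite set of enclosed lifts of $v$. It spans at most $|V|$ edges, so at least $2|V|$ edges leave it. Each of these meets one of the two walks. The vertices of $\alpha$ and $\beta$ are covered by four shortest paths. By Lemma~\ref{lem:lifts}, $2|V|\le2\cdot4(2k+1)$. If $x_j$ is enclosed, then either $P_j$ starts in $V$, or it is one of the at most $2(2k+1)$ lifts of $P$ that meet the two walks. This proves the claim.

\begin{claim}\label{clm:triple}
Among any three basepoints, either two are close, or one is enclosed by the walks of the other two.
\end{claim}
Suppose none is enclosed. Then each can be joined to an end of $A$ while avoiding the other two walks. Two of them, say $x_1$ and $x_2$, are joined in this way to the same end, which we call the top. Split $c_j$ into its middle part $c_j''$ of length $2s/5$ and the rest $c_j'$. The part $c_j'$ is connected and lies within distance $L/2-s/5$ of $x_j$.

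The union $c_1''\cup c_2''$ has length less than $s$. It therefore contains no non-contractible cycle and does not separate the ends. Follow a path from the bottom to the top that avoids it. By symmetry, assume that the path first meets $c_1\cup c_2$ on $c_1'$. If $c_1'$ were disjoint from $c_2$, we could continue along $c_1'$ to $x_1$ and then to the top, never meeting $c_2$. This is impossible. So $c_1'$ meets $c_2$, and $d(x_1,x_2)\le L-s/5<2\rho$. This proves the claim.

Next, consider the basepoints at distance less than $\rho$ from a point $z$ of the graph in $A$. Their projections lie on a subpath of $P$ of length at most $L\le ks$. Cover it by $6k$ pieces of length at most $s/6$. The basepoints over one piece give paths of length less than $L/2$ from $z$ to distinct lifts of the center of the piece. These project to non-homotopic paths, so there are at most $10k$ of them by Lemma~\ref{lem:paths}. Thus Lemma~\ref{lem:close} applies with $D=60k^2$, and with $D=10k$ if $P$ is a vertex. Counting triples with Claims~\ref{clm:enclose} and~\ref{clm:triple} gives
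\[\binom r3\le6(2k+1)\binom r2+9Dr(r-2).\]
Hence $r=O(k+D)$.
\end{proof}

A class consists of at most two conjugacy classes, so we obtain the statement used by the algorithms.

\begin{corollary}\label{cor:KN}
There are integers $K=O(k^2)$ and $N=O(k^3)$, depending only on $k$, with the following property. Any $K$ elements of $\pi$ short at one vertex, and any $N$ elements short at one shortest path, represent at least $k$ classes.
\end{corollary}

\section{Computing the first $k$ systoles}\label{sec:algo}

From now on, $K$ and $N$ are as in Corollary~\ref{cor:KN}. Each algorithm builds a list of closed walks, each the projection of a simple path between two distinct lifts of a vertex. The walks are stored implicitly, with their lengths. Call the list \define{sufficient} if the following holds for every non-contractible closed walk $c$ with $|c|\le L$: the members of length at most $|c|$ include one in the class of $c$, or represent at least $k$ classes.

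\begin{lemma}\label{lem:select}
The first $k$ systoles can be extracted from a sufficient list of $m$ walks in $\Ot(mkn)$ time.
\end{lemma}
\begin{proof}
Scan the list by increasing length. Using (B), keep each walk whose class is new, until $k$ walks are kept. For $j\le k$, sufficiency implies that the members of length at most $L_j$ represent at least $j$ classes. So the $j$-th walk kept has length at most $L_j$, and hence exactly $L_j$. Every walk examined has length at most $L$, and thus $O(kn)$ edges.
\end{proof}

We begin with the simpler algorithms.
\bigskip

\noindent{\sc Theorem \ref{thm:det}.} {\it The first $k$ systoles can be computed deterministically in $\Ot(k^3n^2)$ time, and in $O(n\log n)$ time if $k$, $g$ and $b$ are fixed.}

\begin{proof}
For each vertex $u$, choose a lift $x$ and compute $Z_x$ by Lemma~\ref{lem:dijkstra}. List the projections of the walks $\sigma(x,y)$ for $y\in Z_x(u)\setminus\{x\}$. Let $c$ be a non-contractible closed walk at $u$ with $|c|\le L$. If its lift from $x$ ends in $Z_x(u)$, the list contains a homotopic walk that is no longer. Otherwise, all of $Z_x(u)$ is within distance $|c|$ of $x$, and the corresponding walks represent $k$ classes by Corollary~\ref{cor:KN}. So the list is sufficient. It has $O(k^2n)$ members, and Lemma~\ref{lem:select} gives the first bound.

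Now fix $k$, $g$ and $b$. Recall $T$, $T_0$ and $\cP$ from Section~\ref{sec:prelim}. Fix a lift $\tilde T$ of $T$, and lift the paths of $\cP$ into it. Consider a walk whose inner vertices avoid $T_0$, and close it through the root of $T$. Unless it is a single edge of the cut graph, the resulting loop consists of two paths in $T_0$ and at most one chord of the disk from Section~\ref{sec:prelim}. The boundary of that disk has $O(h)$ stretches along $T_0$, and the homotopy class of the loop depends only on the stretches at the ends of the chord. So all such loops lie in a set $E\subset\pi$ of $O(h^2)$ elements, including $1$. They are words of length $O(h)$ in the leftover edges and the loops around the perforations.

By Lemma~\ref{lem:lifts}, a walk of length at most $L$ meets at most $4h(2k+1)$ lifts of paths of $\cP$. Skip from its first to its last visit of each such lift in turn. This shows that, if it starts in $\tilde T$, all its vertices lie in translates $\delta\tilde T$ with $\delta$ in the set $B$ of products of at most $4h(2k+1)+1$ elements of $E$. The set $B$ has constant size and consists of words of constant length. So the plane subgraph $X$ of $\tilde G$ induced by these translates can be built in $O(n)$ time, without Lemma~\ref{lem:records}.

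For each $P\in\cP$, apply (A) to $\tilde P$ in $X$. For each $\delta\in B\setminus\{1\}$, list a shortest path of $X$ from $x$ to $\delta x$, minimized over the vertices $x$ of $\tilde P$, if one exists. Every non-contractible closed walk meets some $P\in\cP$, so this list is sufficient. It has constant size. Building it and scanning it as in Lemma~\ref{lem:select} take $O(n\log n)$ time.
\end{proof}

We turn to the main result.
\bigskip

\noindent{\sc Theorem \ref{thm:main}.} {\it The first $k$ systoles can be computed in $\Ot(k^6(g+b)n)$ expected time, and deterministically in $\Ot(k^6(g+b)^2n)$ time.}

\begin{proof}
Put the paths of $\cP$ in a uniformly random order $P_1,P_2,\dots$. This is the only use of randomness. For each $i$, write $P=P_i$ and $\cQ=\{P_1,\dots,P_i\}$, and perform two steps.

\begin{enumerate}
\item \textbf{Slit and explore.} Let $G_\cQ$ be $G$ slit along all paths of $\cQ$. It has complexity $O(n)$ and bounded degree, and it inherits the preprocessing of Lemma~\ref{lem:records} from $G$. Compute $H_{f_P}$ in $G_\cQ$ by Theorem~\ref{thm:mssp}. Let $H$ be its image in $\tilde G$ after collapsing the slits, and let $\tilde P$ be the image of $\tilde f_P$. The set $H$ contains the vertices of $\tilde P$.

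\item \textbf{Glue translates.} Start with $\Gamma_0=\{1\}$ and perform rounds $a=1,\dots,2k$. In round $a$, let $X_a$ be the plane subgraph of $\tilde G$ induced by $\bigcup_{\delta\in\Gamma_{a-1}}\delta H$. The \define{value} of $\delta\ne1$ is the least distance in $X_a$ from a vertex $x$ of $\tilde P$ to $\delta x$. Compute all finite values by (A), with one query for each vertex of $X_a$ over $P$. Let $\Gamma_a$ consist of $1$ and the $N$ elements of least finite value, or all of them if there are fewer. Add the walks realizing the values of these elements to the list.
\end{enumerate}

\emph{The list is sufficient, whatever the order.} Let $c$ be a non-contractible closed walk of length $\lambda\le L$. Assume that the members of length at most $\lambda$ represent fewer than $k$ classes. We must find one of them in the class of $c$. Let $P=P_i$ be the first path in the order that meets $c$, and consider the two steps for this $i$. In each round,
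\begin{equation}\label{eq:kept}
\text{every element of value at most $\lambda$ belongs to $\Gamma_a$.}
\end{equation}
Otherwise $N$ elements of value at most $\lambda$ would be listed, contradicting Corollary~\ref{cor:KN} and our assumption.

Lift $c$ to a walk from a vertex $x$ of $\tilde P$ to $\gamma x$. For each lift of $P$ in turn, replace the part between the first and last visit by a subpath of that lift. Now $c$ has length at most $\lambda$ and consists of \define{excursions} $\omega_1,\dots,\omega_r$ and subpaths of $P$. The endpoints of an excursion are on $P$, and its other vertices avoid all paths of $\cQ$. In the lift of $c$, the excursion $\omega_a$ goes from $\gamma_{a-1}\tilde P$ to $\gamma_a\tilde P$, where $1=\gamma_0,\gamma_1,\dots,\gamma_r=\gamma$ are distinct. By Lemma~\ref{lem:lifts}, $r\le2k$.

\begin{claim}\label{clm:excursion}
Each excursion is homotopic to a walk that is no longer and whose lift from $\tilde P$ has all its vertices in $H$.
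\end{claim}
An excursion $\omega$ is also a walk of $G_\cQ$. Lift it to a walk from a vertex $y$ of $\tilde f_P$ to a vertex $z$. If $z\in Z_y$, then $\sigma(y,z)$ is the required walk, by Lemma~\ref{lem:dijkstra}.

Otherwise, $K$ translates of $z$ are within distance $|\omega|$ of $y$. The rest of $c$ joins the endpoints of $\omega$, and $P$ is a shortest path. So a walk of length at most $\lambda-|\omega|$ along the boundary of $f_P$ leads from the end of $\omega$ to a copy $u$ of its starting vertex. Hence $K$ lifts of $u$, and therefore all of $Z_y(u)$, are within distance $\lambda$ of $y$. The least walks from $y$ to $Z_y(u)$ collapse into $H$. They give $K$ elements of $\pi$ that are short at one vertex, and the non-trivial ones have value at most $\lambda$ in the first round. By~\eqref{eq:kept} these are all listed, and by Corollary~\ref{cor:KN} they represent $k$ classes. This contradicts our assumption and proves the claim.

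Replace the excursions as in Claim~\ref{clm:excursion}. We show by induction that $\gamma_0,\dots,\gamma_a\in\Gamma_a$ for $a\le r$. Assume this for $a-1$, and let $1\le j\le a$. Let $\gamma_jz$, with $z$ on $\tilde P$, be the end of the lifted excursion $\omega_j$. Walk along $\tilde P$ from $z$ to the start of $\omega_1$, and then follow the lift of $c$ to $\gamma_jz$. This walk stays in $\gamma_0H\cup\dots\cup\gamma_{j-1}H$, hence in $X_a$. Its part along $\tilde P$ is no longer than the omitted part of $c$, so its length is at most $\lambda$. Thus $\gamma_j$ has value at most $\lambda$ in round $a$, and~\eqref{eq:kept} completes the induction. In round $r$, a walk of length at most $\lambda$ representing $\gamma$ is listed, as required.

\emph{Running time.} The cost $t(\cQ,P)$ of the two steps depends only on the set $\cQ$ and the path $P$. The second step takes $\Ot(kN|H_{f_P}|)$ time. Apply Theorem~\ref{thm:mssp} to $G_\cQ$ with $F=\{f_P:P\in\cQ\}$. Since $|F|\le4h$, we get for every $\cQ\subseteq\cP$
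\[\sum_{P\in\cQ}t(\cQ,P)=\Ot\bigl(K^3hn+kNKhn\bigr)=\Ot(k^6hn).\]
Given the set $\{P_1,\dots,P_i\}$, the path $P_i$ is uniformly distributed in it. So the expected cost for $P_i$ is $\Ot(k^6hn/i)$, and summing over $i\le4h$ gives $\Ot(k^6hn)$. For an arbitrary fixed order, the same estimate gives $\Ot(k^6h^2n)$. Finally, the list has $O(kNh)=O(k^4h)$ members, so Lemma~\ref{lem:select} adds $\Ot(k^5hn)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Improving the dependence on $g+b$ in Theorem~\ref{thm:main} would have consequences beyond surfaces. Embed any connected graph with $n$ edges and perforate every face. The first systole is then a minimum weight cycle, and $g+b=O(n)$. A bound of $\Ot((g+b)^{1-\varepsilon}n)$ would thus give a strongly subquadratic algorithm for minimum weight cycles in sparse undirected graphs, and we know of none. We also do not know how to remove the randomness from Theorem~\ref{thm:main} without losing a factor $g+b$.

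We do not claim that the exponents of $k$ are optimal. The output can have $\Theta(k^2n)$ edges, for instance when the first $k$ systoles are the powers of a cycle with $\Theta(n)$ edges. It is open whether $\Ot(k^2(g+b)n)$ time can be reached.

The first two bounds of Theorem~\ref{thm:config} have the right order. When $\ell_k=\ell_1^k$, the $k$-th systole has $k-1$ self-crossings. In a pair of pants with two loops $\alpha,\beta$ of lengths $1$ and $m$, take $k=4m-2$. Then $L_k=2m-1$, and the $m$ loops $\alpha^i\beta\alpha^{m-1-i}$, $0\le i<m$, have this length and lie in one class. We have not determined the best constants. In particular, we do not settle whether the $k$-th systole can always be chosen with at most $k$ self-crossings, a possibility raised in~\cite{EL}.

\appendix
\section{Proof of Lemma~\ref{lem:records}}

Mehlhorn, Sundar and Uhrig~\cite{MSU} maintain a persistent family of strings under concatenation, splitting and equality tests. Each operation takes deterministic time polylogarithmic in the string lengths and the number of operations. Longest common prefixes and suffixes, and hence lexicographic comparisons, follow by binary search. We store each walk and its reversal as strings of half-edges, together with the length of the walk. Reduced words of a free group, stored with their inverses, can likewise be multiplied and compared in $\Ot(1)$ time.

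It therefore suffices to label the half-edges by reduced words of polynomial length, so that a closed walk with at most $2m$ edges has trivial label exactly when it is contractible. On the torus we use homology vectors instead. There the last assertion of the lemma holds because some homomorphism $\Z^2\to\Z$ is injective on any given finite set.

If $b>0$, then $\pi$ is free. Take a spanning tree with trivial labels. Among the other edges, take a dual spanning forest rooted at the perforated faces. The remaining edges form a basis of $\pi$. The other labels follow from the face relations, working from the leaves of the forest to its roots. This takes $O(n)$ multiplications and gives words of length $O(h)$.

Let $b=0$ and $g\ge2$. A canonical system of loops of total complexity $O(gn)$ can be computed in $O(gn)$ time~\cite{LPVV}. Recording crossings with it expresses the half-edges in standard generators of $\pi$, by words of total length $O(gn)$. Put $[x,y]=xyx^{-1}y^{-1}$ and
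\[\Pi=\langle x,y,x',y'\mid[x,y]=[x',y']\rangle,\qquad r=g-1.\]
In $\Pi$ we have
\[[y,x^r]\prod_{j=r-1}^{0}[x^jx'x^{-j},\,x^jy'x^{-j}]=1.\]
The $2g$ elements appearing in these commutators generate the kernel of the map $\Pi\to\Z/r\Z$ that counts $x$. This kernel is a surface group of genus $g$, and surface groups are Hopfian. So we have an explicit embedding of $\pi$ in $\Pi$ that multiplies word lengths by $O(g)$.

It remains to map $\Pi$ to a free group without killing any non-trivial element of length at most a given $R\ge2$. We use the argument of Baumslag~\cite{Bau}. Put $e=[x,y]$, and map $\Pi$ to the free group on $x,y$ by fixing $x,y$ and sending
\[x'\mapsto e^Rxe^{-R},\qquad y'\mapsto e^Rye^{-R}.\]
The group $\Pi$ is an amalgam of two free groups over $\langle e\rangle$, and the map is injective on each factor. Any other element of length at most $R$ is an alternating product of elements of the two factors, each outside $\langle e\rangle$ and of length at most $R$. In its image, consecutive powers $e^{\pm R}$ are separated by such elements.

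The eight cyclic subwords of length two of $e$ and $e^{-1}$ are distinct. So in the Cayley tree, distinct translates of the axis of $e$ share at most one edge. It follows that at most $R+1$ letters cancel at each end of each power. Each power has $4R$ letters, so the image is non-trivial. Taking $R$ polynomial in $m$ and $n$, and building the powers by doubling, gives the labels in $\Ot(gn)$ time. Taking $R$ arbitrarily large proves the last assertion of the lemma.\qed

\end{document}
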